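# Secrecy Capacity of Colored Gaussian Feedback Channels under Arbitrary Wiretap Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Gaussian channel with noiseless causal feedback is studied when an eavesdropper overhears the input, the output and the feedback link in additive noise. Li, Liang, Poor and Shamai showed that the feedback capacity is achievable under weak secrecy for ARMA channel noise and finite-memory wiretap noises. Here the channel noise may have any Paley–Wiener spectrum, and the wiretap noises may have any joint law, subject to one second-moment bound. A necessary and sufficient condition is found for the secrecy capacity to equal the feedback capacity at every power. Whenever the condition holds, semantic secrecy is achievable as well. For jointly stationary Gaussian noises, the secrecy capacity is either the feedback capacity or zero. If the noises have a joint density, one extra channel use makes the leakage of any feedback code arbitrarily small. Finally, for quantized feedback and memoryless wiretap noises with bounded density, secrecy is shown to cost no rate once the quantizer step is below a positive threshold.

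## I. Introduction

Linear feedback coding for Gaussian channels goes back to Schalkwijk and Kailath (S-K) [2]. For colored noise, Cover and Pombra [3] expressed the feedback capacity as a limit of finite-block problems, and Kim [4] turned this limit into a variational formula. A further step of [4], on which the optimality of the generalized S-K scheme rests, had a gap [5]. Fay and Sabag [6] recently closed it for rational spectra. The present paper uses only the variational formula.

Feedback also helps against an eavesdropper. Ahlswede and Cai [7] drew a secret key from the fed-back outputs of a discrete memoryless channel. Gündüz, Brown and Poor [8] proved that the S-K scheme is weakly secret when all noises are white and jointly Gaussian with nonsingular covariance. The closest work to ours is that of Li, Liang, Poor and Shamai [1], who extended this to ARMA channel noise and finite-memory wiretap noises independent of it. Channels with state are treated in [9], and finite blocklengths in [10]. In [1], [8] and [10], the leakage is divided by the blocklength, and the first transmissions do leak information about the message.

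Two questions remain. For exactly which wiretap noises is the feedback capacity securely achievable? How small can the total leakage be? We make three contributions.

1. We give a necessary and sufficient condition for the secrecy capacity to equal the feedback capacity at all powers. It is the same for weak and semantic secrecy, and it assumes no density, stationarity, finite memory or independence of the wiretap noises.
2. When the noises have a joint density, we make the leakage of any feedback code arbitrarily small with one extra channel use, leaving its error probability and energy unchanged. Under independent Gaussian wiretap noise, zero leakage is impossible.
3. For quantized feedback and colored noise, we prove equality of the secrecy and non-secrecy capacities for all sufficiently fine quantizers. The corresponding result in [1] concerns white noise and reaches capacity only in the limit.

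Several ingredients are borrowed. Using a feedback key as a one-time pad, and chaining keys across blocks, come from [7]; see also [8], [11]. Labidi, Boche, Deppe and Wiese [12] obtained unlimited common randomness from Gaussian feedback. We also use privacy amplification [13], artificial noise [14] and the information-spectrum approach to secrecy [15].

Section II states the model and Section III collects the tools. The results are in Section IV and their proofs in Section V. Section VI concludes.

**Notation.** Logarithms are to base 2, $x_a^b=(x(a),\dots,x(b))$ and $x^n=x_1^n$. Total variation distance is written TV, and "whp" means with probability tending to one. For random vectors $X$ and $B$, let
$$\imath(X|B)=-\log P_{X|B}(\{X\}\mid B)\in[0,\infty],\qquad H(X|B)=\mathbb E\,\imath(X|B).$$
Thus $\imath(X|B)=\infty$ a.s. exactly when the conditional law of $X$ is a.s. atomless.

## II. System Model

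We use the channel of [1]. Alice sends $u(k)$, Bob receives
$$y(k)=u(k)+w(k),$$
and $\hat y(k)$ is fed back. Outside Section IV-B, $\hat y=y$. Eve observes
$$z(k)=u(k)+v(k),\qquad \tilde z(k)=y(k)+\tilde v(k),\qquad \hat z(k)=\hat y(k)+\hat v(k).$$
Her observations up to time $n$ are denoted by $Z^n$.

**Assumption 1.** The noise $w$ is zero-mean, stationary and Gaussian, with a spectral density $S_w$ such that $\log S_w$ is integrable. Also, $\sup_k\mathbb E\,\tilde v(k)^2<\infty$.

Apart from this, the joint law of $(w,v,\tilde v,\hat v)$ is arbitrary. It is known to all parties.

An $(n,N)$ code has a message $m$ uniform on $N$ values. The input $u(k)$ is a function of $m$, $\hat y^{k-1}$ and Alice's private randomness, with $\mathbb E\|u^n\|^2\le nP$. The message, the private randomness and the noises are mutually independent. Bob decodes $\psi(y^n)$, with average error probability $P_e$.

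A rate $R$ is achievable if there are codes for all large $n$ with $\liminf\frac1n\log N\ge R$ and $P_e\to0$. The supremum of such rates is $C_{fb}(P)$. Requiring also $\frac1nI(m;Z^n)\to0$ defines the weak secrecy capacity $C_{sc}(P)$ of [1]. Requiring instead
$$\delta:=\max_{j,j'}\mathrm{TV}\big(P_{Z^n|m=j},P_{Z^n|m=j'}\big)\to0$$
defines $C_{sem}(P)$. This criterion is equivalent to semantic security [16].

If $\delta\le\frac12$, the standard continuity bound for entropy gives, for every prior on the message,
$$I(m;Z^n)\le\delta\log N+h_2(\delta),\tag{1}$$
where $h_2$ is the binary entropy. Hence $C_{sem}\le C_{sc}\le C_{fb}$.

By subtracting her observations, Eve obtains the pure noise signal
$$d(k)=\big(\tilde z(k)-\hat z(k),\ \tilde z(k)-z(k)\big)=\big(\tilde v(k)-\hat v(k),\ w(k)+\tilde v(k)-v(k)\big).$$
Knowing $Z^n$ is equivalent to knowing $(\tilde z^n,d^n)$. For $0<\alpha\le1$, define
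$$K(\alpha)=\sup\Big\{h\ge0:\ \Pr\big[\imath(\tilde v^{\lfloor\alpha n\rfloor}\,|\,d^n)<nh\big]\to0\Big\}.\tag{2}$$
This measures how much of the early noise $\tilde v$ is still hidden by $d$ at the end of the block. It is nondecreasing in $\alpha$ and depends only on the noise law.

## III. Preliminaries on Feedback Capacity and Key Extraction

### A. Feedback capacity

Let $\sigma_w^2=\mathbb E\,w(1)^2$ and $\sigma_0^2=\exp\big(\frac1{2\pi}\int\ln S_w\big)>0$. Let $D_k$ be the determinant of the covariance matrix of $w^k$, with $D_0=1$. The Szegő–Kolmogorov theorem gives
$$\operatorname{Var}(w(k)\mid w^{k-1})\ge\sigma_0^2,\qquad D_k^{1/k}\to\sigma_0^2.$$
Since $w$ is ergodic, $\|w^n\|^2/n\to\sigma_w^2$.

By [3] and [4], $C_{fb}(P)$ is finite, deterministic codes achieve every smaller rate, and
$$C_{fb}(P)=\sup\frac1{4\pi}\int_{-\pi}^{\pi}\log\Big(|1+Q|^2+\frac{S_x}{S_w}\Big)d\theta.\tag{3}$$
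The supremum is over spectral densities $S_x\ge0$ and strictly causal finite impulse response filters $Q$ with $\frac1{2\pi}\int(S_x+|Q|^2S_w)\le P$. Taking $Q=0$ and $S_x=P$, Jensen's inequality gives $C_{fb}(P)\ge\frac12\log(1+P/\sigma_w^2)$.

**Lemma 1.** Let $C_{fb}^{\varepsilon}$ be the feedback capacity for the spectrum $S_w+\varepsilon^2$. Then $\liminf_{\varepsilon\to0}C^\varepsilon_{fb}(P-2\varepsilon^2)\ge C_{fb}(P)$.

### B. Key extraction and the coding scheme

For a key $F$ in a finite set, let $\Delta(F|T)=\mathbb E\,\mathrm{TV}(P_{F|T},\mathrm{Unif})$. By convexity, replacing $T$ by a function of $T$ cannot increase this quantity. The next lemma is the leftover hash lemma [13], stated for general alphabets.

**Lemma 2.** For random vectors $A,T$, an integer $N\ge1$ and $\beta,\eta>0$, there is a measurable map $f$ into $\mathbb Z_N$ with
$$\Delta(f(A)|T)\le\Pr[\imath(A|T)\le\log(1/\beta)]+\tfrac12\sqrt{N\beta}+\eta.$$

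**Lemma 3.** Let $X,B,S$ be random vectors and let $0<\gamma<1$.

(a) With probability at least $1-\gamma$, $\ \imath(X|B,S)\le\imath(X|B)+\log(1/\gamma)$.

(b) Suppose that $X$ and $B$ are functions of a random vector $\Xi$, and that $S\in\mathbb R^\nu$ has a conditional density $p(s|\Xi)$. Let $q(s|B)$ be any positive conditional probability density. With probability at least $1-2\gamma$,
$$\imath(X|B,S)\ge\imath(X|B)-\log\frac{p(S|\Xi)}{q(S|B)}-2\log\frac1\gamma.\tag{4}$$
In particular, if $\imath(X|B)=\infty$ a.s., then $\imath(X|B,S)=\infty$ a.s.

If $p\le\Gamma^\nu$, we may take $q$ standard normal and $\gamma=1/n$. Then (4) gives, whp,
$$\imath(X|B,S)\ge\imath(X|B)-\nu\log(\sqrt{2\pi}\,\Gamma)-\|S\|^2-2\log n.\tag{5}$$

A *padded code* works as follows. Its first $\ell$ inputs do not depend on the message. Alice then forms
$$c=m+f(y^\ell)\pmod N$$
and transmits $c$ by a rule that involves neither $m$ nor $f$. Bob decodes $c$ and subtracts $f(y^\ell)$.

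**Lemma 4.** In a padded code, $c$ is uniform and independent of the noises and the private randomness. The joint law of $c$ and all channel signals does not depend on $f$. With $\Delta=\Delta(f(y^\ell)\,|\,c,Z^n)$, we have $\delta\le2N\Delta$. If $\Delta<1$, discarding at most a fraction $\sqrt\Delta$ of the messages gives $\delta\le2\sqrt\Delta$, and multiplies $P_e$ and the power by at most $1/(1-\sqrt\Delta)$.

Lemmas 1–4 are proved in Section V-A.

## IV. Main Results

### A. Noiseless feedback

**Theorem 1.** Under Assumption 1, the following are equivalent.

1. $K(\alpha)=\infty$ for every $\alpha\in(0,1)$.
2. $C_{sem}(P)=C_{fb}(P)$ for every $P>0$.
3. $C_{sc}(P)=C_{fb}(P)$ for every $P>0$.
4. $\limsup_{P\to\infty}C_{sc}(P)/C_{fb}(P)=1$.

These hold, in particular, if $\imath(\tilde v(1)|d^n)=\infty$ a.s. for every $n$. In that case, for any prescribed sequence $\eta_n>0$, every rate below $C_{fb}(P)$ is achievable with $\delta\le\eta_n$ and with $I(m;Z^n)\le\eta_n$ for all priors.

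*Proof.* See Sections V-B and V-C.

So secrecy either costs nothing at any power or costs a fixed fraction of the capacity at high power. The next theorem bounds the rate that remains when the condition fails.

**Theorem 2.** Under Assumption 1, $C_{sc}(P)\le K(1)$ for every $P$. If, in addition, $\|\tilde v^n\|^2\le\kappa n$ whp for some constant $\kappa$, then
$$\lim_{P\to\infty}C_{sem}(P)\ge\sup_{\alpha<1}K(\alpha).$$

*Proof.* See Section V-D.

For the two most common noise models, the condition takes a simple form.

**Corollary 1 (Gaussian noises).** Let $(w,v,\tilde v,\hat v)$ be jointly stationary and Gaussian, with $w$ as in Assumption 1.

- If $\operatorname{Var}(\tilde v(1)|d^n)>0$ for every $n$, then $C_{sem}(P)=C_{sc}(P)=C_{fb}(P)$ for every $P$, with arbitrarily small leakage.
- Otherwise $C_{sc}(P)=0$ for every $P$.

**Corollary 2 (memoryless wiretap noises).** Let the triples $(v(k),\tilde v(k),\hat v(k))$ be i.i.d., independent of $w$, and of finite variance. Put
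$$H_0=H\big(\tilde v(1)\,\big|\,\tilde v(1)-\hat v(1)\big).$$

- If $H_0=\infty$, then $C_{sem}(P)=C_{sc}(P)=C_{fb}(P)$ for every $P$.
- If $H_0<\infty$, both secrecy capacities tend to $K(1)\le H_0$ as $P\to\infty$. For white $w$, this limit equals $H(\tilde v(1)|d(1))$.

*Proof.* See Section V-E.

**Remark 1.** The first case of Corollary 1 allows $\operatorname{Var}(\tilde v(1)|d^n)\to0$. It also allows $v=0$, in which case Eve sees the input exactly.

**Remark 2.** If $\tilde v$ consists of independent fair signs $\pm1$, then $K(1)\le1$, so $C_{sc}(P)\le1$ at all powers. This noise is memoryless and has unit variance. Hence finite memory and positive bounded variance, the hypotheses stated for [1, Theorem 2], are not sufficient by themselves. The proof there also uses that a certain vector of wiretap noises has finite differential entropy.

The codes of Theorem 1 use private randomness. In the regular case it is unnecessary, and the result holds at every blocklength. Let $T$ consist of $v(1)$, $w(1)+\tilde v(1)$, $w(1)+\hat v(1)$, and all four noises at times $2,\dots,n+1$.

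**Theorem 3.** Suppose that $\imath(w(1)|T)=\infty$ a.s., which is true whenever the noise samples up to time $n+1$ have a joint density. For every $(n,N)$ code and every $\eta>0$, there is an $(n+1,N)$ code with the same error probability and expected energy such that $\delta\le\eta$, and $I(m;Z^{n+1})\le\eta$ for all priors. It is deterministic if the given code is.

*Proof.* See Section V-F.

For example, the doubly exponential error decay of [6] for rational spectra can be combined with any prescribed decay of the leakage. For jointly Gaussian noises, Section V-F gives the key explicitly. The leakage cannot in general be made zero.

**Proposition 1.** If $\tilde v^n$ is Gaussian and independent of $w^n$, every $(n,N)$ code with $\delta=0$ has $P_e\ge1-1/N$.

*Proof.* Given $m$, the vectors $y^n$ and $\tilde v^n$ are independent. The characteristic function of $\tilde v^n$ has no zeros, so the conditional law of $\tilde z^n$ determines that of $y^n$. Thus $\delta=0$ makes $y^n$ independent of $m$. ∎

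### B. Quantized feedback

Now let $\hat y(k)=2\sigma_q\lfloor(y(k)+\sigma_q)/(2\sigma_q)\rfloor$, the uniform quantizer used in [1]. In this subsection we impose $\|u^n\|^2\le nP$ almost surely. Let $C_q(P)\le C_{fb}(P)$ be the resulting capacity without secrecy.

**Theorem 4.** Let $w$ satisfy Assumption 1. Let the triples $(v(k),\tilde v(k),\hat v(k))$ be i.i.d. and independent of $w$, with a bounded density and finite variances. For each $P>0$ there is $\sigma_*>0$ such that the semantic secrecy capacity equals $C_q(P)$ for all $\sigma_q\le\sigma_*$. For white $w$, it therefore equals $\frac12\log(1+P/\sigma_w^2)$.

*Proof.* See Section V-G.

The white case is in the spirit of the memoryless bounds of [7] and [11]. For colored noise, the equality holds although $C_q$ itself is unknown.

**Remark 3.** If $|\hat v(k)|<\sigma_q$, Eve recovers $\hat y^n$ by rounding. She can then run any decoder that reads only $\hat y^n$, such as the one in [1, Theorem 3]. So when she taps the quantized signal, that scheme also needs a condition relating $\sigma_q$ to her noise.

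## V. Technical Proofs

### A. Proofs of Lemmas 1–4

*Lemma 1.* Fix $P'<P$ and a pair $(S_x,Q)$ feasible in (3) at power $P'$. Since $Q$ is bounded, for small $\varepsilon$ this pair is feasible for the spectrum $S_w+\varepsilon^2$ at power $P-2\varepsilon^2$. As $\varepsilon\downarrow0$, its integrand increases to the one in (3), and it is bounded below by the integrable function $\log|1+Q|^2$. By monotone convergence, the liminf is at least $C_{fb}(P')$. Transmitting during a fraction $P'/P$ of the block shows that $C_{fb}(P')\ge(P'/P)C_{fb}(P)$. Let $P'\uparrow P$. ∎

*Lemma 2.* Take nested finite Borel partitions that separate points. The conditional mass, given $T$, of the cell containing $A$ decreases to $2^{-\imath(A|T)}$. For a fine enough partition, this mass therefore exceeds $\beta$ with probability at most $\Pr[\imath(A|T)\le\log(1/\beta)]+\eta$.

Give the cells independent uniform labels $f_i\in\mathbb Z_N$. For fixed $T$, with cell masses $\pi_i$,
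$$\Pr[f(A)=j\mid T]-\tfrac1N=\sum_i\pi_i\big(\mathbf 1\{f_i=j\}-\tfrac1N\big).$$
Cells with $\pi_i>\beta$ contribute at most their total mass to the total variation. The sum over the other cells has mean zero and variance at most $\beta/N$, so they contribute at most $\frac12\sqrt{N\beta}$ in expectation. Average over $T$ and choose a labelling that is no worse than the mean. ∎

*Lemma 3.* If the inequality in (a) fails, then $X$ is an atom of $P_{X|B}$, and its mass given $(B,S)$ is less than $\gamma$ times its mass given $B$. Summing over the countably many atoms bounds the conditional probability of this event by $\gamma$.

For (b), let $p_1(s|X,B)$ and $p_0(s|B)$ be the conditional densities obtained by averaging $p$. Both are a.s. positive and finite at $s=S$. Bayes' rule gives
$$\imath(X|B,S)=\imath(X|B)-\log\frac{p_1(S|X,B)}{p_0(S|B)}\quad\text{a.s.},$$
which proves the last assertion. A sample from a density $a$ satisfies $a<\gamma b$ with probability at most $\gamma$, for any density $b$. Apply this to $(a,b)=(p,p_1)$ and to $(a,b)=(p_0,q)$. Outside an event of probability $2\gamma$, we get $p_1/p_0\le p/(\gamma^2q)$, which is (4). ∎

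*Lemma 4.* Fix the noises and the private randomness. They determine $y^\ell$, so $m\mapsto c$ is a bijection and $c$ is conditionally uniform. All signals are functions of $c$, the noises and the private randomness, and these functions do not involve $f$. This proves the first two claims.

Since $m=c-f(y^\ell)$,
$$\frac1N\sum_j\mathrm{TV}(P_{Z^n|m=j},P_{Z^n})=\Delta(m|Z^n)\le\Delta(m|c,Z^n)=\Delta.$$
Each term of the sum is thus at most $N\Delta$. By Markov's inequality, at most a fraction $\sqrt\Delta$ of the terms exceed $\sqrt\Delta$. The bounds on $\delta$ follow from the triangle inequality. The bounds on error and power hold because both are averages of nonnegative quantities. ∎

### B. Proof of Theorem 1: achievability

Assume statement 1 and fix $0<R<C_{fb}(P)$. By Lemma 1, choose $\alpha\in(0,1)$ and $\varepsilon>0$ with $2\varepsilon^2<P$ and
$$R<(1-\alpha)\,C_{fb}^\varepsilon(P-2\varepsilon^2).$$
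Put $\ell=\lfloor\alpha n\rfloor$ and $N=\lceil2^{nR}\rceil$. Let $g(1),g(2),\dots$ be private i.i.d. standard normal variables. Take deterministic $(n-\ell,N)$ feedback codes for the noise $w+\varepsilon g$, with power $P-2\varepsilon^2$ and vanishing error probability.

Alice uses the padded code
$$u(k)=x(k)+\varepsilon g(k).$$
Here $x(k)=0$ for $k\le\ell$, and $x_{\ell+1}^n$ are the inputs of the chosen code for the message $c$. By Lemma 4 and stationarity, $P_e\to0$. Since $g(k)$ is independent of $x(k)$, the power is at most $P-\varepsilon^2$.

Let $\Xi$ consist of $c$ and the four noises up to time $n$. Given $\Xi$ and $y^{k-1}$, the output $y(k)$ is normal with variance $\varepsilon^2$. Hence $y^n$, and also its translate $\tilde z^n$, has a conditional density given $\Xi$ bounded by $(2\pi\varepsilon^2)^{-n/2}$.

Apply (5) with $X=\tilde v^\ell$, $B=(c,d^n)$ and $S=\tilde z^n$. The pair $(B,S)$ is equivalent to $(c,Z^n)$, the index $c$ is independent of the noises, and $y^\ell=\tilde z^\ell-\tilde v^\ell$. Therefore, whp,
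$$\imath(y^\ell|c,Z^n)=\imath(\tilde v^\ell|B,S)\ge\imath(\tilde v^\ell|d^n)-n\log\frac1\varepsilon-\|\tilde z^n\|^2-2\log n.\tag{6}$$

By Assumption 1 and the power constraint, $\mathbb E\|\tilde z^n\|^2=O(n)$. Since $K(\alpha)=\infty$, (6) shows that $\frac1n\imath(y^\ell|c,Z^n)\to\infty$ in probability. The law in (6) does not depend on $f$, so we may now choose $f$ by Lemma 2, with $\beta=2^{-n(R+1)}$ and $\eta=1/n$. This gives $\Delta\to0$.

Discard messages as in Lemma 4. The rate is still $R$, both $P_e$ and $\delta$ vanish, and the power is at most $P$ for large $n$. Thus 1 implies 2. Clearly 2 implies 3, and 3 implies 4.

Suppose finally that $\imath(\tilde v(1)|d^n)=\infty$ a.s. for all $n$. Then $\imath(\tilde v^\ell|d^n)=\infty$ a.s. for $\ell\ge1$, so statement 1 holds. By Lemma 3(b), $\imath(y^\ell|c,Z^n)=\infty$ a.s. Lemma 2 then makes $\Delta$ arbitrarily small for each fixed $n$. The bound $\delta\le2N\Delta$ and (1) give the last claim of the theorem.

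### C. Proof of Theorem 1: converse

We prove a quantitative bound. Let $0<\alpha\le1$ and $h>0$, and suppose that
$$\gamma:=\limsup_{n}\Pr\big[\imath(\tilde v^{\lfloor\alpha n\rfloor}|d^n)<nh\big]>0.$$
Then, for every $P$,
$$C_{sc}(P)\le h+\frac{1-\alpha}2\log\frac{8e(P+\sigma_w^2)}{\gamma(1-\alpha)\sigma_0^2},\tag{7}$$
where the last term is zero if $\alpha=1$.

Take any reliable, weakly secret sequence of codes. Put $\ell=\lfloor\alpha n\rfloor$ and $t=n-\ell$, and first let $\alpha<1$.

*Step 1: the first $\ell$ outputs confine the message to a short list.* Let $\rho^2=8n(P+\sigma_w^2)/\gamma$. Since $\mathbb E\|y^n\|^2\le2n(P+\sigma_w^2)$, we have $\Pr[\|y^n\|>\rho]\le\gamma/4$. For $a\in\mathbb R^\ell$, define
$$V_j(a)=\operatorname{vol}\{b\in\mathbb R^t:\|b\|\le\rho,\ \psi(a,b)=j\},$$
$$\mathcal L(a)=\Big\{j:V_j(a)\ge\tfrac\gamma4(2\pi\sigma_0^2)^{t/2}\Big\}.$$
The sets measured by $V_j(a)$ are disjoint and lie in a ball of volume at most $(2\pi e\rho^2/t)^{t/2}$. Hence
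$$|\mathcal L(a)|\le L_n:=\frac4\gamma\Big(\frac{e\rho^2}{t\sigma_0^2}\Big)^{t/2}.$$

Given the message, the private randomness and $y^{k-1}$, the output $y(k)$ is normal with variance at least $\sigma_0^2$. So, given the message, the private randomness and $y^\ell$, the vector $y_{\ell+1}^n$ has a density bounded by $(2\pi\sigma_0^2)^{-t/2}$. If $m\notin\mathcal L(y^\ell)$, the conditional probability that Bob decodes correctly and $\|y^n\|\le\rho$ is therefore at most $\gamma/4$. It follows that
$$\Pr[m\notin\mathcal L(y^\ell)]\le P_e+\gamma/2.\tag{8}$$
For $\alpha=1$, take $\mathcal L(a)=\{\psi(a)\}$ and $L_n=1$; then (8) is immediate.

*Step 2: Eve forms a list.* She knows $d^n$. The conditional law of $\tilde v^\ell$ given $d^n$ has at most $2^{nh}$ atoms of mass greater than $2^{-nh}$. She takes the union of the lists $\mathcal L(\tilde z^\ell-\xi)$ over these atoms $\xi$. This union has at most $\Lambda_n=2^{nh}L_n$ elements. By (8) and the definition of $\gamma$, it contains $m$ with probability at least $\gamma/3$ for infinitely many $n$.

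*Step 3: the list contradicts secrecy at higher rates.* For those $n$, if $N\ge\Lambda_n$, Fano's inequality for lists gives
$$I(m;Z^n)\ge\frac\gamma3(\log N-\log\Lambda_n)-1.$$
Weak secrecy therefore forces $\liminf\frac1n\log N\le\lim\frac1n\log\Lambda_n$, which is (7).

Now suppose that $K(\alpha)<\infty$ for some $\alpha<1$, and take $h>K(\alpha)$. Then $\gamma>0$, and $\gamma$ does not depend on $P$. By (7),
$$C_{sc}(P)\le\tfrac{1-\alpha}2\log P+O(1),$$
whereas $C_{fb}(P)\ge\frac12\log P-O(1)$. So statement 4 fails. ∎

### D. Proof of Theorem 2

The upper bound is (7) with $\alpha=1$ and $h\downarrow K(1)$.

For the lower bound, fix $\alpha<1$ and $R,\eta>0$ with $R+3\eta<K(\alpha)$. Let $\zeta=w^n+\tilde v^n$. There is a constant $\kappa'$ such that $\|\zeta\|^2\le\kappa'n$ whp. Set $\varepsilon^2=\kappa'/\eta$. Take $P$ so large that the capacity *without* feedback, for the noise $w+\varepsilon g$ at power $P-2\varepsilon^2$, exceeds $R/(1-\alpha)$.

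Use the scheme of Section V-B with a code that ignores the feedback. Then $x^n$ is a function of $c$, and $\tilde z^n=x^n+\varepsilon g^n+\zeta$. In (4), keep the same $X,B,S,\Xi$, take $\gamma=1/n$, and let $q$ be the density of $\mathcal N(x^n,\varepsilon^2I)$. Then
$$\ln\frac{p(S|\Xi)}{q(S|B)}=\frac{\|\zeta\|^2}{2\varepsilon^2}+\frac{\langle g^n,\zeta\rangle}{\varepsilon}.$$
Given $\zeta$, the inner product is $\mathcal N(0,\|\zeta\|^2)$. Hence $\log(p/q)\le n\eta$ whp, and so $\imath(y^\ell|c,Z^n)>n(R+\eta)$ whp. Lemma 2 with $\beta=2^{-n(R+\eta)}$, followed by Lemma 4, shows that $C_{sem}(P)\ge R$ for all large $P$. ∎

### E. Proofs of Corollaries 1 and 2

*Corollary 1.* If all the conditional variances are positive, the conditional law of $\tilde v(1)$ given $d^n$ is a nondegenerate Gaussian. It is atomless, so Theorem 1 applies.

Otherwise $\tilde v(1)$ is a.s. a function of $d^J$ for some $J$. By stationarity, $\tilde v(k)$ is a function of $d_k^{k+J-1}$. For each $\alpha<1$ and all large $n$, this gives $\imath(\tilde v^{\lfloor\alpha n\rfloor}|d^n)=0$. Thus (7) holds with $\gamma=1$ and every $h>0$. Letting $h\downarrow0$ and $\alpha\uparrow1$ gives $C_{sc}(P)=0$. ∎

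*Corollary 2.* Write $d^n=(B,S)$, where $B=\tilde v^n-\hat v^n$ and $S=w^n+\tilde v^n-v^n$. Let $\ell=\lfloor\alpha n\rfloor$. The quantity $\imath(\tilde v^\ell|B)$ is a sum of $\ell$ i.i.d. nonnegative terms of mean $H_0$, so $\frac1n\imath(\tilde v^\ell|B)\to\alpha H_0$ in probability.

Given the three wiretap noises, $S$ has a density bounded by $(2\pi\sigma_0^2)^{-n/2}$. Also $\mathbb E\|S\|^2=O(n)$. If $H_0=\infty$, (5) therefore gives $K(\alpha)=\infty$, and Theorem 1 applies.

If $H_0<\infty$, Lemma 3(a) gives $K(1)\le H_0$. The chain rule and Lemma 3(a) also give, whp,
$$\imath(\tilde v^n|d^n)=\imath(\tilde v^\ell|d^n)+\imath(\tilde v_{\ell+1}^n|\tilde v^\ell,d^n)\le\imath(\tilde v^\ell|d^n)+\imath(\tilde v_{\ell+1}^n|B)+\log n.$$
Hence $K(\alpha)\ge K(1)-(1-\alpha)H_0$, and the two bounds of Theorem 2 meet. The extra hypothesis of that theorem holds by the law of large numbers. For white $w$, the pairs $(\tilde v(k),d(k))$ are i.i.d., so $K(1)=H(\tilde v(1)|d(1))$. ∎

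### F. Proof of Theorem 3

The pair $(w(1),T)$ is an invertible linear image of the noise samples. If these have a joint density, $w(1)$ has a conditional density given $T$, so the hypothesis holds.

Use a padded code with $\ell=1$ and $u(1)=0$, and send $c$ with the given code at times $2,\dots,n+1$. By Lemma 4 and stationarity, the error probability and the expected energy are unchanged.

The observation $Z^{n+1}$ is a function of $T$, $c$ and the private randomness of the given code. The last two are jointly independent of $(w(1),T)$. Since $y(1)=w(1)$,
$$\Delta\big(f(y(1))\,\big|\,c,Z^{n+1}\big)\le\Delta\big(f(w(1))\,\big|\,T\big).$$
By Lemma 2, the right side can be made arbitrarily small. Lemma 4 and (1) finish the proof. ∎

For jointly Gaussian noises, reduction modulo a lattice, as in [17], gives an explicit key. Let $\tau^2=\operatorname{Var}(w(1)|T)>0$ and $f(y)=\lfloor N\operatorname{frac}(y/s)\rfloor$ with $s>0$. By Poisson summation, the conditional density of $\operatorname{frac}(w(1)/s)$ given $T$ differs from 1 by at most
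$$\eta_s=2\sum_{j\ge1}e^{-2\pi^2j^2\tau^2/s^2}.$$
Every message therefore has posterior probability within $\eta_s/N$ of $1/N$, and so $\delta\le\eta_s$. To choose $s$, Alice and Bob need only a lower bound on $\tau$.

### G. Proof of Theorem 4

Only achievability needs proof. Fix $0<R<C_q(P)$ and an integer $J\ge1$. Split a transmission of length $n'$ into blocks $0,\dots,J$ of length $n=\lfloor n'/(J+1)\rfloor$. Alice is silent in block 0 and in any leftover positions.

Take $(n,N)$ codes for quantized feedback with $N=\lceil2^{nR}\rceil$ and vanishing error probability. By fixing the private randomness, we may assume they are deterministic. Let $A_j$ be the vector of quantized outputs in block $j$. In block $j\ge1$, Alice uses the code, with the feedback from that block only, to send
$$c_j=m_j+f_j(A_{j-1})\pmod N.$$

For fixed noises, the map $(m_1,\dots,m_J)\mapsto c=(c_1,\dots,c_J)$ is a triangular bijection. As in Lemma 4, $c$ is uniform and independent of the noises, and the joint law of $c$ and the signals does not depend on the $f_j$. Bob knows every $A_j$, so his error probability is at most $J$ times that of the code.

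Fix $j<J$. Let $B$ consist of $c$ and all noise samples outside block $j$, and let $S\in\mathbb R^{3n}$ be Eve's observations in block $j$. Then $(A_0,\dots,A_{j-1},c,Z^{n'})$ is a function of $(B,S)$.

Given $B$, block $j$ of $w$ is Gaussian. By Fischer's inequality, the determinant of its covariance is at least
$$\frac{D_{n'}}{D_{jn}\,D_{n'-(j+1)n}}=\sigma_0^{2n}\,2^{o(n)}.$$
A value of $A_j$ determines, together with $c$, all inputs of the block. It therefore confines block $j$ of $w$ to a cube of side $2\sigma_q$. Consequently
$$\imath(A_j|B)\ge n\log\frac{\sqrt{2\pi}\,\sigma_0}{2\sigma_q}-o(n).$$

Let $\Gamma^3$ bound the density of a wiretap noise triple. Given $B$ and block $j$ of $w$, the vector $S$ has a density bounded by $\Gamma^{3n}$. For $\sigma_q\le1$, the power constraint and the laws of large numbers give $\|S\|^2\le\kappa n$ whp. Here $\kappa$ depends only on $P$ and the second moments of the noises. By (5), whp,
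$$\frac1n\imath(A_j|B,S)\ge\log\frac{\sqrt{2\pi}\,\sigma_0}{2\sigma_q}-3\log(\sqrt{2\pi}\,\Gamma)-\kappa-o(1).$$

Choose $\sigma_*\le1$ so that the constant on the right is at least $C_{fb}(P)+2$ for all $\sigma_q\le\sigma_*$. This choice does not depend on $R$, $J$ or the code. Lemma 2 with $\beta=2^{-n(C_{fb}(P)+1)}$ gives $f_{j+1}$ such that
$$\Delta\big(f_{j+1}(A_j)\,\big|\,A_0,\dots,A_{j-1},c,Z^{n'}\big)\to0.$$

Replacing the keys by independent uniform variables one at a time, the triangle inequality gives
$$\Delta\big((f_1(A_0),\dots,f_J(A_{J-1}))\,\big|\,c,Z^{n'}\big)\to0.$$
The message is $c$ minus this key vector. Discarding messages as in Lemma 4 gives $\delta\to0$ at rate $JR/(J+1)$, and preserves the almost sure power constraint. Let $J\to\infty$ and $R\uparrow C_q(P)$.

For white noise, feedback does not increase capacity, so $C_q(P)=\frac12\log(1+P/\sigma_w^2)$. ∎

## VI. Conclusion

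The secrecy capacity of a colored Gaussian feedback channel equals its feedback capacity at all powers exactly when $K(\alpha)=\infty$ for every $\alpha\in(0,1)$. Semantic secrecy then costs no rate. When the noises have a joint density, one extra channel use reduces the leakage below any positive level. Under the hypotheses of Theorem 4, the absence of a rate loss does not depend on infinite-precision feedback.

Two problems are not solved here. First, when the condition fails, we have bounds and, for memoryless wiretap noises, the exact high-power limit, but in general not the exact value at each finite power. That question is a continuous-alphabet case of the non-degraded wiretap channel with output feedback, whose secrecy capacity is, to our knowledge, still unknown [7], [18]. Second, we do not determine the secrecy capacity for coarse quantizers.
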